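# State-adaptive Pauli simulation for unbiased quantum gradients on arbitrary inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauli-path sampling can simulate a circuit on any input state whose Pauli expectation values are available. For a circuit with $L$ rotations, the stochastic Pauli-path simulator (SPPS) returns an unbiased gradient with error $\epsilon$ from $\tilde O(L^2\kappa/\epsilon^2)$ such values, where $\kappa=\prod_j(1+|\sin2\theta_j|)$. We show that the linear dependence on $\kappa$ is unavoidable for linear estimators chosen independently of the input, and that adapting to the input reduces it. Our state-adaptive Pauli simulator (SAPS) is unbiased and needs $O(L^2\kappa^{0.72}/\epsilon^2)$ values, with only polynomial overhead in running time. The bound holds for every circuit, all angles and every input state. For product and matrix product inputs, it lowers the worst-case exponential factor in the running time from $2^L$ to $1.645^L$. With more classical processing, $O(L^{3/2}\sqrt\kappa/\epsilon)$ values suffice, and a lower bound shows that the dependence $\sqrt\kappa/\epsilon$ is optimal. Both savings carry over to the total cost of gradient descent.

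## I. Introduction

Pauli propagation expands a Heisenberg-evolved observable in Pauli strings and then evaluates those strings on the input state. The input enters only at this last stage. It can therefore be a generic product state or a matrix product state, however far that state is from the stabilizer states.

Zhang et al. [1] recently adapted Monte Carlo Pauli propagation [2] to optimization. Their simulator SPPS gives unbiased gradients and a convergence guarantee for gradient descent. Both of their cost bounds are proportional to a branching factor $\kappa$, which can reach $2^L$ for $L$ rotations. Since $\kappa$ is the only exponential quantity in these bounds, we ask:

> *Can unbiased gradients be computed for arbitrary inputs at a cost sublinear in $\kappa$?*

We show that they can. The variance of path sampling is large only when many strings have large expectation values. Positivity of the density matrix then forces those values to have structure, which can be learned at a cost far below $\kappa$ and subtracted as a control variate.

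The table compares the resulting bounds for an unbiased gradient with root-mean-square error $\epsilon$. A *query* is the evaluation of one Pauli string on the input, and poly stands for $\mathrm{poly}(n,L)$ on $n$ qubits.

| Method | Queries | Classical time |
|---|---|---|
| SPPS [1] | $O(L^2\kappa/\epsilon^2)$ | $\kappa\,\mathrm{poly}/\epsilon^2$ |
| SAPS, Theorem 2 | $O(L^2\kappa^{0.72}/\epsilon^2)$ | $\kappa^{0.72}\,\mathrm{poly}/\epsilon^2$ |
| Theorem 3(b) | $O(L^{5/2}\kappa^{1/2+\eta}/\epsilon^2)$ | $\kappa^{O(1/\eta)}\,\mathrm{poly}/\epsilon^2$ |
| Theorem 3(a) | $O(L^{3/2}\sqrt\kappa/\epsilon)$ | $2^{O(\min\{n,L\})}\sqrt\kappa\,\mathrm{poly}/\epsilon$ |
| Any algorithm, Theorem 1 | $\Omega(\sqrt\kappa/\epsilon)$ in the worst case | |

We make three contributions. (i) We prove that no input-independent choice of sampling rule, truncation or resampling can lower the worst-case exponent of $\kappa$. (ii) We construct SAPS, which lowers this exponent in the running time from $1$ to below $0.72$. (iii) We determine the optimal exponent for the number of queries, which is $1/2$. All results are analytical.

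## II. Preliminary

**Circuits and objectives.** We study
$$f(\boldsymbol\theta)=\mathrm{Tr}[O\,U(\boldsymbol\theta)\rho\,U(\boldsymbol\theta)^\dagger],\qquad U(\boldsymbol\theta)=R_{G_1}(\theta_1)\cdots R_{G_L}(\theta_L),$$
where $R_G(\theta)=e^{-i\theta G/2}$ and each $G_j$ is a signed $n$-qubit Pauli string. Interleaved Clifford gates can be absorbed into $O$ and the $G_j$ in polynomial time. The observable $O$ is a Pauli string, except in Corollary 1. Put
$$u_j=|\cos\theta_j|+|\sin\theta_j|\in[1,\sqrt2],\qquad \kappa=\kappa(\boldsymbol\theta)=\prod_{j=1}^Lu_j^2 .$$

**Access model.** The state $\rho$ is arbitrary and may be mixed. A query returns $\langle P\rangle=\mathrm{Tr}[P\rho]$ for a chosen Pauli string $P$. This is the access used by SPPS, which makes one query per sampled path. For product states and matrix product states of polynomial bond dimension, a query takes polynomial time. As in [1], queries and arithmetic are treated as exact. A $d\times d$ matrix exponential counts as $\mathrm{poly}(d)$ operations.

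**Pauli paths and SPPS.** For a Pauli string $Q$,
$$R_G(\theta)^\dagger QR_G(\theta)=\begin{cases}Q,&GQ=QG,\\ \cos\theta\,Q+\sin\theta\,iGQ,&GQ=-QG.\end{cases}\tag{1}$$
Iterating gives $f=\sum_\omega\Psi_\omega(\boldsymbol\theta)\langle P_\omega\rangle$. At step $j$, the path $\omega$ has $\omega_j=0$, $1$ or $-1$ and contributes the factor $1$, $\cos\theta_j$ or $\sin\theta_j$ to $\Psi_\omega$.

SPPS estimates the gradient of this sum by importance sampling. With the best choice of smoothing parameter, Theorem 2 of [1] requires $\tilde O(L^2\kappa/\epsilon^2)$ paths. For an observable with $N_O$ Pauli terms, Corollary 2 of [1] reaches $\min_i\mathbb E\|\nabla f(\boldsymbol\theta^{(i)})\|^2\le\epsilon$ with
$$O\big(N_OL^3\|O\|^4\kappa_T/\epsilon^2\big)\tag{2}$$
paths, where $\kappa_T$ bounds $\kappa$ along the run. Unmarked norms are Euclidean for vectors and spectral for operators.

**Related works.** The cost $\kappa$ goes back to Rall et al. [2]. Rudolph et al. [3] have since combined resampling, merging and truncation to obtain large practical gains. Their method is covered by Theorem 1(a) below. For general inputs, we know of no earlier worst-case bound with an exponent of $\kappa$ below one.

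Stabilizer decomposition methods [4–7] address a different regime. On stabilizer inputs they cost about $2^{0.23L}$ at $\theta_j=\pi/4$ [4], which is less than our bound. On other inputs they must also decompose the state, and for a generic product state this costs an exponential in $n$.

We borrow several tools.

- The gate identity (3) is the sum-over-Cliffords decomposition [5] applied on both sides of an operator, as in dyadic simulators [6,7].
- Bravyi, Gosset, Grier and Schaeffer [8] used random affine subspaces and Walsh–Hadamard transforms to estimate Forrelation in square-root time. Their variance bound uses the flatness of both functions, which our inputs need not have.
- Our search for heavy components follows sparse Fourier recovery and sketching [9–11].
- Sampling strings by squared coefficients comes from direct fidelity estimation [12].
- Learned control variates are standard in Monte Carlo integration [13], and our online learner is matrix multiplicative weights [14,15].

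The main new ingredient is Lemma 1, which estimates the expectation value of a Clifford unitary in an arbitrary state in time about the square root of its Pauli support size.

## III. Limits of input-independent Pauli simulation

Call a gradient estimator *oblivious* if it has the form $\sum_{P\in\mathcal S}\mathbf w_P\langle P\rangle$, where the joint law of the set $\mathcal S$ and the weights does not depend on $\rho$. This class contains SPPS with a fixed budget and any input-independent sampling law. It also contains coefficient, frequency and weight truncation, with or without merging and resampling.

**Theorem 1.** *For every odd $L\ge5$ there are a circuit with $\kappa=2^L$ and a Pauli observable with the following properties.*

*(a) Every oblivious gradient estimator with mean-square error at most $1/4$ on all inputs has $\mathbb E|\mathcal S|\ge\kappa/4$.*

*(b) Let $\kappa^{-1/2}\le\epsilon\le1/17$. Suppose that a randomized, possibly adaptive algorithm returns $\nabla f$ within distance $\epsilon$ with probability at least $2/3$ on all inputs. Then it makes at least $\sqrt\kappa/(144\epsilon)$ queries in the worst case.*

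The proof is in App. A. Part (a) allows bias, so neither a sharper analysis of SPPS nor a better truncation rule can remove the factor $\kappa$. Part (b) shows that adapting to the input can give at most a quadratic saving.

## IV. SAPS: a simulator that adapts to the input state

### A. Algorithm framework of SAPS

**Overview.** For a signed Pauli string $A$, call the Clifford unitary $S_A=(I+iA)/\sqrt2$ a *quarter turn*. SAPS propagates products of quarter turns instead of single strings. A product of $t$ quarter turns is a sum of $2^t$ strings of equal weight that form a group up to phases. The group structure lets us learn and subtract the relevant part of the input with fast transforms.

**Step (i): Sampling a Clifford operator.** For $0\le\theta\le\pi/2$ and $u=\cos\theta+\sin\theta$, every operator $Q$ satisfies
$$R_G(\theta)^\dagger QR_G(\theta)=(1-\sin\theta)Q+(1-\cos\theta)S_GQS_G^\dagger+\frac{u-1}{\sqrt2}\big(S_GQ+QS_G^\dagger\big).\tag{3}$$
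Starting from $O=-iS_O^2$, SAPS samples one of these four terms at each gate. Only the last two, which we call *one-sided*, increase the number of quarter turns. Up to a phase, the result is a product $C$ of some number $t$ of quarter turns.

**Step (ii): Finding the heavy sectors.** Some strings in the group of $C$ commute with the whole group. Their joint eigenspaces, or *sectors*, make $C$ block diagonal, and $\rho$ gives each sector a probability. SAPS lists all sectors of large probability by hashing.

**Step (iii): Correcting without bias.** SAPS fits the contribution of the listed sectors and sums it explicitly. It then samples the difference between the true and fitted values on a fresh random affine subspace. The result is unbiased whatever the quality of the fit, and its variance is small because every unlisted sector is light. Gradients follow from the parameter-shift rule, which does not change $\kappa$.

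**Remark.** App. B specifies Steps (ii) and (iii) in full. They use up to $2^{t/2}\,\mathrm{poly}$ memory, whereas SPPS needs only polynomial memory.

### B. Theoretical analysis of SAPS

Steps (ii) and (iii) have the following guarantee. Sampling single strings of $C$ would cost $2^t$ in the worst case.

**Lemma 1.** *Let $C=S_{A_1}\cdots S_{A_t}$ with $t\ge1$. For every $\rho$, one can generate a random variable $Y$ with $\mathbb EY=\mathrm{Tr}[C\rho]$ and $\mathbb E|Y|^2\le4$. The expected number of queries is $O(t2^{t/2})$, and the expected time is $2^{t/2}\mathrm{poly}(n,t)$.*

Combining the lemma with Step (i) gives our main result, proved in App. C.

**Theorem 2.** *Define*
$$\zeta(\boldsymbol\theta)=\prod_{j=1}^L\Big[1+(2^{3/4}-1)(u_j-1)\Big]^2 .$$
*Then $\zeta\le\kappa^{0.718}$ and $\zeta\le1.645^L$. For every circuit, input and parameter vector, SAPS returns:*

*(a) an unbiased estimate of $f$ with variance at most $\epsilon^2$, for any $0<\epsilon\le1$, using $O(\zeta\ln(e\kappa)/\epsilon^2)$ queries in expectation;*

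*(b) an unbiased estimate $\tilde{\mathbf g}$ of $\nabla f$ with $\mathbb E\|\tilde{\mathbf g}-\nabla f\|^2\le\epsilon^2$, for any $0<\epsilon\le\sqrt L$, using*
$$O\big(L^2\zeta\ln(e\kappa)/\epsilon^2\big)=O\big(L^2\kappa^{0.72}/\epsilon^2\big)$$
*queries in expectation.*

*The expected running times are at most these bounds times $\mathrm{poly}(n,L)$. At an extra factor $O(\log(2L/\delta))$, one can instead obtain an unbiased gradient that is $\epsilon$-accurate with probability at least $1-\delta$.*

The saving persists near Clifford points. There the ratio $\ln\zeta/\ln\kappa$ tends to $2^{3/4}-1<0.682$.

When queries are the expensive resource, it pays to fit a full density matrix as the control variate. This gives the next theorem, proved in App. D.

**Theorem 3.** *For every circuit, input and parameter vector, and any $0<\epsilon\le1$, an unbiased gradient with mean-square error at most $\epsilon^2$ can be obtained in each of the following ways.*

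*(a) With $\lceil L\sqrt{2m\kappa}/\epsilon\rceil$ queries, where $m=\min\{n,L+1\}$, and time $2^{O(m)}\mathrm{poly}(n,L)$ per query. For the value $f$, $\lceil\sqrt{2m\kappa}/\epsilon\rceil$ queries suffice.*

*(b) For any $0<\eta\le1/2$, with $O(L^{5/2}\kappa^{1/2+\eta}/\epsilon^2)$ queries and time $\kappa^{O(1/\eta)}\mathrm{poly}(n,L)/\epsilon^2$, both in expectation.*

On the circuits of Theorem 1, part (a) matches the lower bound up to a factor $O(\log^{3/2}\kappa)$. It is a statement about queries, since its processing time can be exponential even when $\kappa$ is small. Part (b) approaches the exponent $1/2$ and, for fixed $\eta$, runs in polynomial time whenever $\kappa$ is polynomial.

**Corollary 1.** *Let $O$ have $N_O$ Pauli terms, and let $0<\epsilon\le L\|O\|^2$. Run gradient descent with step size $1/(L\|O\|)$ for $T=\lceil8L\|O\|^2/\epsilon\rceil$ steps, and let $\kappa_T$ bound $\kappa$ along the run. Then $\min_{i\le T}\mathbb E\|\nabla f(\boldsymbol\theta^{(i)})\|^2\le\epsilon$ is attained:*

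*(a) by SAPS with $O(N_OL^3\|O\|^4\kappa_T^{0.72}/\epsilon^2)$ expected queries, and expected time larger by a factor $\mathrm{poly}(n,L)$;*

*(b) by the method of Theorem 3(a) with $O(\sqrt{mN_OL^3\kappa_T}\,\|O\|^2/\epsilon)$ queries, where now $m=\min\{n,L+N_O\}$.*

Apart from the factor $\sqrt m$, the bound in (b) is the square root of (2). Neither method needs to know $\kappa_T$ in advance. The proof is in App. E.

## V. Conclusion

Learning part of the input reduces the cost of unbiased Pauli simulation from $\kappa$ to $\kappa^{0.72}$ in time, and to the optimal $\sqrt\kappa$ in queries. No assumption on the input, the geometry or the angles is needed.

Two questions remain open. The best exponent for the running time lies between $1/2$ and $0.718$, and we have not determined it. Our analysis also assumes exact Pauli values, so it does not cover inputs known only through finitely many measurement shots.

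## Appendix A: Query lower bounds (Proof of Theorem 1)

Use qubits $0,\dots,L$, with $G_j=Z_0Z_j$ and $O=X_0$. Then
$$U^\dagger OU=X_0\prod_{j=1}^L(\cos\theta_j-i\sin\theta_j\,Z_0Z_j).$$
Let $E\subset\mathbb F_2^L$ be the subspace of even-weight vectors, and write $Z^v=\prod_jZ_j^{v_j}$. Take $\rho=|+\rangle\langle+|\otimes\mu$, so that the odd-weight terms vanish. At $\theta_1=\dots=\theta_L=\pi/4$ we have $\kappa=2^L$ and
$$\partial_1f=-\kappa^{-1/2}\sum_{v\in E}(-1)^{|v|/2+v_1}\,\mathrm{Tr}[Z^v\mu].\tag{4}$$

**Part (a).** Take $\mu=|x\rangle\langle x|$ with $x$ uniform. As a function of $x$, (4) has $\kappa/2$ Walsh coefficients of modulus $\kappa^{-1/2}$. Each $\langle P\rangle$ is either zero or a signed Walsh character of $x$. An oblivious estimator therefore has at most $|\mathcal S|$ nonzero coefficients. By Parseval's identity, its mean-square error averaged over $x$ is at least $1/2-\mathbb E|\mathcal S|/\kappa$. This proves (a).

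**Part (b).** We hide a subspace, in the spirit of Simon's lower bound [16]. The map $v\mapsto|v|/2\bmod2$ is a quadratic form on $E$ whose polar form is the dot product. Since $L$ is odd, the polar form is nondegenerate on $E$.

We use two standard facts about such a form in dimension $2r$ [17]. It vanishes on some subspace of dimension $r-1$. By Witt's theorem, its isometry group is transitive on the nonzero vectors where it vanishes. Here $r=(L-1)/2$, and the number of those vectors is
$$\tfrac14\big[2^L+(1+i)^L+(1-i)^L\big]-1\ \ge\ 2^{L-2}-2^{(L-3)/2}-1\ \ge\ \kappa/8 .$$

Let $h$ be the least integer with $2^h>1+2\epsilon\sqrt\kappa$. The assumptions on $\epsilon$ give $2^h\le6\epsilon\sqrt\kappa\le2^{(L-3)/2}$. So the form vanishes on some subspace of dimension $h$. Let $H$ be its image under a uniformly random isometry. For each $v\ne0$,
$$\Pr[v\in H]\le8\cdot2^h/\kappa\le48\epsilon/\sqrt\kappa .$$

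Let $\mu_H$ be the uniform mixture of the basis states in $e_1+H^\perp$, that is,
$$\mu_H=2^{-L}\sum_{v\in H}(-1)^{v_1}Z^v .$$
By (4), $\partial_1f=-2^h/\sqrt\kappa$ for $\mu_H$, whereas $\partial_1f=-1/\sqrt\kappa$ for $\mu_0=I/2^L$. These values differ by more than $2\epsilon$.

Run an $N$-query algorithm on both inputs with the same coins. The run on $\mu_0$ is independent of $H$. The two runs agree unless the run on $\mu_0$ queries a string that acts on qubits $1,\dots,L$ as $Z^v$ with $0\ne v\in H$. So their outputs differ with probability at most $48N\epsilon/\sqrt\kappa$. With probability at least $1/3$ both runs succeed, and then their outputs must differ. Hence $N\ge\sqrt\kappa/(144\epsilon)$. ∎

## Appendix B: Clifford expectation values in square-root time (Proof of Lemma 1)

### 1. Normal form

Append $t$ ancillas in $|0\rangle$, and multiply $A_j$ by $Z$ on the $j$th ancilla. This preserves $\mathrm{Tr}[C\rho]$ and makes the $A_j$ independent as binary vectors.

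By symplectic Gaussian elimination, their span has a basis of $k$ anticommuting pairs and $c$ central elements, with $2k+c=t$. A Clifford unitary, computable in polynomial time, maps the pairs to $X$ and $Z$ on $k$ qubits, and the central elements to $Z$ on $c$ further qubits. We work in this basis and trace out all other qubits. Each query to the new state needs at most one query to $\rho$.

Put $D=2^k$. Below, $P$ and $R$ range over $\{I,X,Y,Z\}^{\otimes k}$, and $v$ and $x$ range over $\mathbb F_2^c$. Expanding the product of quarter turns produces each string exactly once, so
$$C=2^{-t/2}\sum_{P,v}\gamma_{P,v}\,P\otimes Z^v=\sum_xC_x\otimes|x\rangle\langle x|.$$
Each phase $\gamma_{P,v}\in\{\pm1,\pm i\}$ is computable by linear algebra. Each $C_x$ is an explicit product of quarter turns on $k$ qubits.

Let $\rho_x\succeq0$ be the diagonal block of the state in sector $x$, and set
$$p_x=\mathrm{Tr}\rho_x,\qquad a^P_x=\mathrm{Tr}[P\rho_x],\qquad d^P_x=\frac{\mathrm{Tr}[PC_x]}D=2^{-t/2}\sum_v\gamma_{P,v}(-1)^{v\cdot x}.$$
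The number $d^P_x$ is the expectation value of the Clifford unitary $PC_x\otimes I$ in $k$ Bell pairs. Such amplitudes, including their phases, are computable in polynomial time [5]. We have
$$\mathrm{Tr}[C\rho]=\sum_PF_P,\qquad F_P=\sum_xa^P_xd^P_x .$$
Positivity of $\rho_x$ gives
$$\sum_P(a^P_x)^2=D\,\mathrm{Tr}\rho_x^2\le Dp_x^2 .\tag{5}$$

Queries return $\langle P\otimes Z^v\rangle=\sum_x(-1)^{v\cdot x}a^P_x$. Hence, for any binary $b\times c$ matrix $M$ and any $y\in\mathbb F_2^b$,
$$2^{-b}\sum_{s\in\mathbb F_2^b}(-1)^{s\cdot y}\big\langle P\otimes Z^{v+M^{\mathsf T}s}\big\rangle=\sum_{x:\,Mx=y}(-1)^{v\cdot x}a^P_x .\tag{6}$$
All $2^b$ of these *bucket sums* follow from $2^b$ queries and one fast Walsh–Hadamard transform. For uniform $M$, two distinct sectors share a bucket with probability $2^{-b}$. Except in Subsection 4, we take
$$J=2^{\lceil c/2\rceil},\qquad B=2^b=16J .$$

### 2. Listing the heavy sectors

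We build a set $\mathcal L$ of size at most $8J$ that contains every $x$ with $p_x\ge1/J$. Start from the empty prefix. At level $i=1,\dots,c$, proceed as follows.

1. Extend each surviving prefix by one bit in both ways. This gives at most $16J$ candidates.
2. Choose $M$ uniform on its first $i$ columns and zero elsewhere. Compute (6) with $P=I$ and $v=0$.
3. Keep the candidates whose bucket sum is at least $1/J$. If more than $8J$ remain, repeat the level with a fresh $M$.

The bucket sum of a prefix is at least its probability, so no prefix of a heavy sector is ever lost.

At most $2J$ prefixes have probability at least $1/(2J)$. Any other candidate survives only if the rest of its bucket has mass above $1/(2J)$. That mass has mean at most $1/B$, so by Markov's inequality the candidate survives with probability at most $1/8$. The expected number of survivors is thus at most $4J$, and each attempt succeeds with probability at least $1/2$. The construction uses $O(cJ)$ queries in expectation.

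From now on we condition on $\mathcal L$. Put $\tau_P=\sum_{x\notin\mathcal L}(a^P_x)^2$. By (5),
$$\sum_P\tau_P\le D\sum_{x\notin\mathcal L}p_x^2\le D/J .\tag{7}$$

### 3. An unbiased estimate of $F_P$

Fix $P$ and drop it from the superscripts.

*Fit.* Draw independent uniform pairs $(M,v)$ and compute (6) for each. Call $x\in\mathcal L$ *isolated* in a round if no other element of $\mathcal L$ shares its bucket. This has probability at least $1-|\mathcal L|/B\ge1/2$. So every element has been isolated after $O(t)$ rounds in expectation.

In the first round that isolates $x$, let $\hat a_x$ be $(-1)^{v\cdot x}$ times its bucket sum. Put $\hat a_x=0$ for $x\notin\mathcal L$. For $x\in\mathcal L$,
$$\hat a_x-a_x=\sum_{x'\notin\mathcal L:\ Mx'=Mx}(-1)^{v\cdot(x+x')}a_{x'} .$$
Isolation depends only on $M$, so $v$ remains uniform and the cross terms in the square average to zero. Conditioning on isolation at most doubles each collision probability. Hence $\mathbb E(\hat a_x-a_x)^2\le2\tau_P/B$, and
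$$\mathbb E\|a-\hat a\|^2\le\tau_P+2|\mathcal L|\tau_P/B\le2\tau_P .\tag{8}$$

*Correction.* Define $\Delta(v)=\sum_x(-1)^{v\cdot x}(a_x-\hat a_x)$. The formula for $d_x$ gives
$$F_P=\sum_{x\in\mathcal L}\hat a_xd_x+2^{-t/2}\sum_v\gamma_{P,v}\Delta(v).$$
Draw a fresh uniform pair $(M,v)$, put $v_s=v+M^{\mathsf T}s$, and return
$$\tilde F_P=\sum_{x\in\mathcal L}\hat a_xd_x+\frac{2^{c-t/2}}B\sum_{s\in\mathbb F_2^b}\gamma_{P,v_s}\Delta(v_s).$$
The $B$ values $\Delta(v_s)$ need $B$ queries for the part involving $a$. For the part involving $\hat a$, add each $(-1)^{v\cdot x}\hat a_x$ to bucket $Mx$ and apply one fast transform.

The points $v_s$ are uniform and pairwise independent. Given $\hat a$, the estimate is therefore unbiased, and by Parseval's identity its variance is at most $2^{2c-t}\|a-\hat a\|^2/B$. Using (8) and $2^t=2^cD^2$,
$$\mathbb E\tilde F_P=F_P,\qquad \mathbb E|\tilde F_P-F_P|^2\le\frac{2\cdot2^c\,\tau_P}{D^2B}.\tag{9}$$

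### 4. A sampling law for $P$

Since each $C_x$ is unitary, $q^*_P=\sum_xp_x|d^P_x|^2$ is a probability distribution. We show that after at most $2^{t/2}$ queries, it can be evaluated and sampled exactly in polynomial time per call.

Identify $k$-qubit strings with $\mathbb F_2^{2k}$, and let $[P,R]$ be the symplectic form. Conjugation by $C$ preserves the group generated by the $A_j$, up to phases. Thus
$$C^\dagger(R\otimes I)C=\pm g(R)\otimes Z^{\lambda(R)}$$
for efficiently computable linear maps $g$ and $\lambda$.

Let $W=\{R:g(R)=R\}$. For $R\in W$, define $\chi_x(R)\in\mathbb F_2$ by $C_x^\dagger RC_x=(-1)^{\chi_x(R)}R$. Conjugation respects products, so $\chi_x$ is a linear functional on $W$. Moreover,
$$\chi_x(R)=\chi_0(R)+\lambda(R)\cdot x .$$

Expanding $C_x$ in Pauli strings gives
$$\sum_P(-1)^{[P,R]}|d^P_x|^2=\frac{\mathrm{Tr}[C_x^\dagger RC_xR]}D=\begin{cases}(-1)^{\chi_x(R)},&R\in W,\\0,&R\notin W.\end{cases}$$
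Fourier inversion and averaging over $x\sim p$ yield
$$q^*_P=\frac{|W|}{D^2}\,\Pr_{x\sim p}\big[\chi_x=[P,\cdot\,]|_W\big].\tag{10}$$

The functional $\chi_x$ depends on $x$ only through $\dim\lambda(W)$ parities, and
$$\dim\lambda(W)\le\min\{2k,c\}\le t/2 .$$
Apply (6) with $P=I$, $v=0$ and a basis of $\lambda(W)$ as the rows of $M$. This tabulates the exact law of $\chi_x$. Then (10) is evaluated by a table lookup. To sample from $q^*$, draw $\chi$ from the table and choose a uniform solution $P$ of the linear system $[P,\cdot\,]|_W=\chi$.

### 5. The final estimator

Let $q_P=\frac12(q^*_P+D^{-2})$. Draw $P_1,\dots,P_D$ independently from $q$, run Subsection 3 independently for each, and return
$$Y=\frac1D\sum_{i=1}^D\frac{\tilde F_{P_i}}{q_{P_i}} .$$
By (9), $\mathbb EY=\sum_PF_P=\mathrm{Tr}[C\rho]$.

The Cauchy–Schwarz inequality gives $|F_P|^2\le q^*_P\sum_{x:p_x>0}(a^P_x)^2/p_x$. With (5) and $q_P\ge q^*_P/2$, this implies
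$$\sum_P\frac{|F_P|^2}{q_P}\le2D .$$
Next, (7), (9) and $q_P\ge1/(2D^2)$ give
$$\sum_P\frac{\mathbb E|\tilde F_P-F_P|^2}{q_P}\le\frac{4\cdot2^c}{B}\cdot\frac DJ\le\frac D4 .$$
So each summand $\tilde F_{P_i}/q_{P_i}$ has second moment at most $9D/4$. Since $|\mathrm{Tr}[C\rho]|\le1$, we get $\mathbb E|Y|^2\le1+9/4<4$. The mean and this bound hold for every possible $\mathcal L$, and hence unconditionally.

The expected number of queries is $O(cJ+2^{t/2}+tDB)$. Because $DJ\le\sqrt2\cdot2^{t/2}$, this is $O(t2^{t/2})$. The remaining work consists of fast transforms and polynomial-time operations per query or list element. ∎

## Appendix C: SAPS gives unbiased gradients (Proof of Theorem 2)

We first record a standard cost-weighted form of importance sampling.

**Lemma 2.** *Let $f=\sum_{\mathbf y}f_{\mathbf y}\prod_jw_j(y_j)$ be a finite sum with real weights satisfying $\sum_y|w_j(y)|\ge1$. Suppose that each $f_{\mathbf y}$ has an unbiased estimator $Y_{\mathbf y}$ with $\mathbb E|Y_{\mathbf y}|^2\le4$ and expected cost at most $K\prod_jh_j(y_j)$, where $h_j>0$. Put*
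$$z_j^\pm=\sum_y|w_j(y)|\,h_j(y)^{\pm1/2}.$$
*For $0<\epsilon\le1$, $f$ has an unbiased estimator with variance at most $\epsilon^2$ and expected cost at most $5K\prod_j(z_j^+)^2/\epsilon^2$.*

*Proof.* Draw the $y_j$ independently with probabilities $|w_j|h_j^{-1/2}/z_j^-$, and output
$$Y_{\mathbf y}\prod_jz_j^-\,\mathrm{sgn}(w_j(y_j))\,h_j(y_j)^{1/2}.$$
This has mean $f$. Since $\mathbb Eh_j(y_j)=z_j^+/z_j^-$, its second moment is at most $4\prod_jz_j^+z_j^-$, and its expected cost is at most $K\prod_jz_j^+/z_j^-$.

Average $\lceil4\prod_jz_j^+z_j^-/\epsilon^2\rceil$ independent copies. By Cauchy–Schwarz, $z_j^+z_j^-\ge1$, so there are at most $5\prod_jz_j^+z_j^-/\epsilon^2$ copies. ∎

**The gate identity.** By linearity it suffices to check (3) for a Pauli string $Q$. If $Q$ commutes with $G$, the right side is $(2-u)Q+(u-1)Q=Q$. Otherwise $S_GQS_G^\dagger=iGQ$ and $QS_G^\dagger=S_GQ$, so the right side is
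$$(1-\sin\theta)Q+(1-\cos\theta)iGQ+(u-1)(Q+iGQ)=\cos\theta\,Q+\sin\theta\,iGQ .$$
Both cases agree with (1).

**Part (a).** Rotations by multiples of $\pi/2$ are Clifford. We may therefore assume $\theta_j\in[0,\pi/2)$, without changing any $u_j$.

Apply (3) at every gate. Clifford conjugation maps quarter turns to quarter turns, and $S_G^\dagger=S_{-G}$. So a branch sequence with $r$ one-sided terms turns $O=-iS_O^2$ into $-i$ times a product of $r+2$ quarter turns. Lemma 1 estimates its expectation value with $O((r+2)2^{r/2})$ queries.

Put $\ell=\ln(e\kappa)\ge1$, and note that $r+2\le(\ell+2)e^{r/\ell}$. The weights in (3) are nonnegative and sum to $1+(\sqrt2-1)(u_j-1)\ge1$. Thus Lemma 2 applies with $K=O(\ell)$, with $h_j=\sqrt2\,e^{1/\ell}$ on the one-sided branches, and with $h_j=1$ on the other two. We obtain
$$z_j^+=2-u_j+2^{3/4}e^{1/(2\ell)}(u_j-1)\le\big[1+(2^{3/4}-1)(u_j-1)\big]\,e^{2(u_j-1)/\ell},$$
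where we used $2^{3/4}(e^{1/(2\ell)}-1)\le2/\ell$.

On $[1,\sqrt2]$ we have $u-1\le2\ln u$, so $\sum_j(u_j-1)\le\ell$. It follows that $\prod_j(z_j^+)^2\le e^4\zeta$. Taking the real part of the estimator proves the query bound. The same calculation with $K=\mathrm{poly}(n,L)$ proves the time bound.

**Part (b).** We have
$$\partial_jf=\tfrac12\big[f(\boldsymbol\theta+\tfrac\pi2\mathbf e_j)-f(\boldsymbol\theta-\tfrac\pi2\mathbf e_j)\big],$$
and these shifts preserve $\kappa$ and $\zeta$. Estimate the $2L$ shifted values independently, each with variance at most $\epsilon^2/L$. This proves (b).

For the high-probability statement, run (b) with accuracy $\epsilon/2$. Each coordinate is then within $\epsilon/\sqrt L$ with probability at least $3/4$. The coordinatewise median $\hat{\mathbf g}$ of $O(\log(2L/\delta))$ runs is therefore $\epsilon$-accurate with probability at least $1-\delta/2$. Return $\hat{\mathbf g}$ with probability $1-\delta/2$. Otherwise return $\hat{\mathbf g}+\frac2\delta(\tilde{\mathbf g}-\hat{\mathbf g})$, where $\tilde{\mathbf g}$ comes from one more run. The output has mean $\nabla f$ and is accurate with probability at least $1-\delta$.

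**The bounds on $\zeta$.** The concave function $u^{0.718}$ and the affine function $1+(2^{3/4}-1)(u-1)$ agree at $u=1$. At $u=\sqrt2$, the first exceeds $1.2825$ and the second is below $1.2825$. So the first dominates on $[1,\sqrt2]$, which gives $\zeta\le\kappa^{0.718}$. Finally, $1.2825^2<1.645$. ∎

## Appendix D: Attaining the optimal query exponent (Proof of Theorem 3)

### 1. Online control variates

Up to phases, every path string lies in the group generated by $O,G_1,\dots,G_L$. After a Clifford change of basis, this group acts on at most $m=\min\{n,L+1\}$ qubits. We work with the reduced state on $m$ qubits.

For a sequence of signed strings $P_1,P_2,\dots$, set $H_1=0$ and
$$\sigma_b=\frac{e^{H_b}}{\mathrm{Tr}\,e^{H_b}},\qquad r_b=\mathrm{Tr}[P_b(\rho-\sigma_b)],\qquad H_{b+1}=H_b+r_bP_b .$$
Each update takes one query. The next bound is the usual guarantee for this learner [14,15], and we include its short proof.

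**Lemma 3.** *For every sequence of strings, $\sum_br_b^2\le2m$.*

*Proof.* Let $\Phi_b=\ln\mathrm{Tr}\,e^{H_b}-\mathrm{Tr}[H_b\rho]$. Then $\Phi_1=m\ln2$. Also $\Phi_b\ge0$, because $\ln\mathrm{Tr}\,e^{H_b}$ is at least the top eigenvalue of $H_b$. The Golden–Thompson inequality and Hoeffding's lemma give
$$\ln\frac{\mathrm{Tr}\,e^{H_{b+1}}}{\mathrm{Tr}\,e^{H_b}}\le\ln\mathrm{Tr}[\sigma_be^{r_bP_b}]\le r_b\mathrm{Tr}[P_b\sigma_b]+\frac{r_b^2}2 .$$
Thus $\Phi_{b+1}\le\Phi_b-r_b^2/2$. Summing over $b$ proves the claim. ∎

### 2. Proof of part (a)

At each branching step, choose the cosine or sine branch in proportion to its modulus. This gives a path law with
$$\Pr\nolimits_{\boldsymbol\theta}(\omega)=\frac{|\Psi_\omega(\boldsymbol\theta)|}{\prod_{j:\omega_j\ne0}u_j}\ge\frac{|\Psi_\omega(\boldsymbol\theta)|}{\sqrt\kappa}.$$
Let $\nu=\frac1L\sum_j\Pr_{\boldsymbol\theta+\pi\mathbf e_j/2}$. Since $|\partial_j\Psi_\omega(\boldsymbol\theta)|\le|\Psi_\omega(\boldsymbol\theta+\frac\pi2\mathbf e_j)|$, we have
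$$\|\nabla\Psi_\omega\|\le\sum_j|\partial_j\Psi_\omega|\le L\sqrt\kappa\,\nu(\omega).$$

In round $b=1,\dots,N$, draw $\omega_b\sim\nu$ and update the learner with $P_b=P_{\omega_b}$. Put $\mathbf w_b=\nabla\Psi_{\omega_b}/\nu(\omega_b)$, so that $\|\mathbf w_b\|\le\Gamma:=L\sqrt\kappa$. Let $f_\sigma$ denote the objective with input $\sigma$, and define
$$\mathbf g_b=\nabla f_{\sigma_b}+r_b\mathbf w_b,\qquad\tilde{\mathbf g}=\frac1N\sum_{b=1}^N\mathbf g_b .$$
The term $\nabla f_{\sigma_b}$ is computed by dense simulation on $m$ qubits and needs no queries.

The state $\sigma_b$ depends only on earlier rounds, and $f_\sigma$ is linear in $\sigma$. Hence the conditional mean of $\mathbf g_b$ given the past is $\nabla f$. The errors of different rounds are therefore orthogonal, and
$$\mathbb E\|\tilde{\mathbf g}-\nabla f\|^2\le\frac{\Gamma^2}{N^2}\,\mathbb E\sum_{b=1}^Nr_b^2 .\tag{11}$$
By Lemma 3, this is at most $2mL^2\kappa/N^2$, which proves the gradient bound. For the value $f$, sample from $\Pr_{\boldsymbol\theta}$ and use the weight $\Psi_\omega/\Pr_{\boldsymbol\theta}(\omega)$, so that $\Gamma=\sqrt\kappa$. ∎

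### 3. Proof of part (b)

By absorbing Clifford gates and changing signs of generators, assume $\theta_j\in[0,\pi/4]$. Put $\phi=\eta/2\le1/4$, and call a gate *large* if $\theta_j>\phi$.

For the other gates we use probabilistic angle interpolation [18]. Let $\mathcal R_\theta$ be the map in (1), and set $\alpha=\sin\theta/\sin\phi$ and $\beta=\sin(\phi-\theta)/\sin\phi$. Checking the two cases of (1) gives
$$\mathcal R_\theta=\alpha\,\mathcal R_\phi+\frac{1-\alpha+\beta}2\,\mathcal R_0+\frac{1-\alpha-\beta}2\,\mathcal R_\pi .$$
Here $0\le\alpha\le1\le\alpha+\beta$, so the two Clifford terms have total absolute weight $\beta$.

Let $u_\phi=\cos\phi+\sin\phi$. If $r$ gates take the branch $\mathcal R_\phi$, apply part (a) with $\epsilon=1$ to the resulting circuit. This estimates its value with second moment at most $2$, using at most $Ku_\phi^r$ queries, where $K=O(\sqrt L)\prod_{j\text{ large}}u_j$. In Lemma 2 we then have
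$$z_j^+=\beta_j+\alpha_j\sqrt{u_\phi}=\cos\theta_j+\frac{\sqrt{u_\phi}-\cos\phi}{\sin\phi}\,\sin\theta_j\le1+\big(\tfrac12+\phi\big)\theta_j .$$
The last step uses $\sqrt{u_\phi}\le1+\frac12\sin\phi$ and $\tan(\phi/2)\le\phi$.

The derivative of $\ln(\cos\theta+\sin\theta)$ is $\tan(\pi/4-\theta)\ge1-2\theta$. So $\ln u_j\ge(1-\phi)\theta_j$ for these gates, and
$$(z_j^+)^2\le u_j^{(1+2\phi)/(1-\phi)}\le u_j^{1+4\phi}.$$
Lemma 2 thus estimates $f$ with $O(\sqrt L\,\kappa^{1/2+\eta}/\epsilon^2)$ expected queries. It samples at most $5\kappa/\epsilon^2$ circuits, because $z_j^-\le z_j^+$.

It remains to bound the time. The number $r_0$ of large gates is $O(\phi^{-1}\ln\kappa)$. Each other gate takes the branch $\mathcal R_\phi$ independently with probability at most $\alpha_j$, and $\sum_j\alpha_j=O(\phi^{-1}\ln\kappa)$. A sampled circuit costs time $2^{O(r_0+r)}\mathrm{poly}(n,L)$, and
$$\mathbb E\,2^{O(r_0+r)}\le\exp\Big(O\Big(r_0+\sum_j\alpha_j\Big)\Big)=\kappa^{O(1/\eta)}.$$
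As in App. C, parameter shifts give the gradient at an extra factor $O(L^2)$. ∎

## Appendix E: Convergence of gradient descent (Proof of Corollary 1)

Write $O=\sum_{a=1}^{N_O}o_aO_a$ with distinct Pauli strings $O_a$. Then $\sum_ao_a^2=2^{-n}\mathrm{Tr}\,O^2\le\|O\|^2$.

Two applications of the parameter-shift rule bound every second derivative of $f$ by $\|O\|$. So $f$ is $\Lambda$-smooth with $\Lambda=L\|O\|$, as also shown in [1]. Let $\tilde{\mathbf g}^{(i)}$ be a conditionally unbiased gradient estimate at step $i$, with mean-square error $V_i$. Smoothness and the step size $1/\Lambda$ give
$$\mathbb Ef(\boldsymbol\theta^{(i+1)})\le\mathbb Ef(\boldsymbol\theta^{(i)})-\frac{\mathbb E\|\nabla f(\boldsymbol\theta^{(i)})\|^2-V_i}{2\Lambda}.$$
Summing over $i$ and using $|f|\le\|O\|$,
$$\sum_{i=1}^T\mathbb E\|\nabla f(\boldsymbol\theta^{(i)})\|^2\le4L\|O\|^2+\sum_{i=1}^TV_i .\tag{12}$$

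**Part (a).** Apply Theorem 2(b) independently to each $O_a$, with mean-square error $\epsilon/(2\|O\|^2)$. Then $V_i\le\epsilon/2$, so the right side of (12) is at most $T\epsilon$. Each step uses $O(N_OL^2\|O\|^2\kappa_T^{0.72}/\epsilon)$ expected queries. Multiplying by $T$ proves (a).

**Part (b).** The group generated by the $G_j$ and the $O_a$ does not depend on $\boldsymbol\theta$. We can therefore keep one learner on $m=\min\{n,L+N_O\}$ qubits for the whole run.

In each round, choose a term $a$ with probability proportional to $|o_a|$. Sample one of its paths as in App. D, and multiply the weight by $\mathrm{sgn}(o_a)\sum_{a'}|o_{a'}|$. At step $i$, the weights have norm at most
$$\Gamma_i=L\|O\|\sqrt{N_O\,\kappa(\boldsymbol\theta^{(i)})}.$$
Use $N_i=\big\lceil\sqrt{2mN_OL\,\kappa(\boldsymbol\theta^{(i)})}\,\big\rceil$ rounds at this step. Then $\Gamma_i^2/N_i^2\le L\|O\|^2/(2m)$.

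Apply (11) conditionally at each step, and apply Lemma 3 once to the entire sequence of rounds. This gives
$$\sum_{i=1}^TV_i\le\frac{L\|O\|^2}{2m}\,\mathbb E\sum_br_b^2\le L\|O\|^2 .$$
The right side of (12) is thus at most $5L\|O\|^2\le T\epsilon$. The total number of queries is $\sum_iN_i=O(\sqrt{mN_OL^3\kappa_T}\,\|O\|^2/\epsilon)$. ∎
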